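\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{The orbit of one for powers of a Salem number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Akiyama and Hichri that, for a Salem
number $\beta$ of degree $d$, the exponents $m$ making $\beta^m$ a Parry number
have lower density at least $c(d)>0$. The orbit of one is written down in
closed form, and no digit is computed. We also raise the constant from
$(3d)^{-d}$ to $9^{2-d}$.
\end{abstract}

\maketitle

For a real number $\beta>1$, consider R\'enyi's map \cite{Renyi}
$$
T_{\beta}:[0,1]\to[0,1),\qquad T_{\beta}(x)=\beta x-\lfloor \beta x\rfloor .
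$$
The digits $\lfloor \beta T_{\beta}^{k-1}(x)\rfloor$, $k\ge 1$, of a point
$x\in[0,1)$ form a word $d_{\beta}(x)$, and the limit of this word as
$x\uparrow 1$ is the expansion of one, $d_{\beta}(1)$. A word
$c_1\dots c_q(c_{q+1}\dots c_{q+p})^{\infty}$, with $q$ and $p$ least possible,
is said to be $(q,p)$-periodic. When $d_{\beta}(1)$ has such a form, $\beta$ is
called a Parry number, after \cite{Parry}.

Let $\beta>1$ be an algebraic integer whose other conjugates lie in the closed
unit disc. It is a Salem number if one of them is on the unit circle, and a
Pisot number otherwise. All Pisot numbers are Parry numbers, by Bertrand
\cite{Bertrand} and Schmidt \cite{Schmidt}. Boyd \cite{Boyd4} proved the same
for Salem numbers of degree $4$, and studied degree $6$ by computation and
heuristics \cite{Boyd6}. For arbitrary degree, Akiyama and Hichri obtained the
following result. Hare and Hichri \cite{HH} recently used it to characterize
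Pisot and Salem numbers among Perron numbers.

\begin{thm}[{\cite[Theorem 1]{AH}}]
\label{main}
For each even $d\ge 4$ there is a constant $c(d)>0$ such that every Salem number
$\beta$ of degree $d$ satisfies
$$
\liminf_{M\to\infty}\frac1M\,\mathrm{Card}\{1\le m\le M \mid
d_{\beta^m}(1)\text{ is $(1,p)$-periodic for some $p$}\}\ge c(d).
$$
In particular, infinitely many powers of $\beta$ are Parry numbers.
\end{thm}

The purpose of this note is a simpler proof. We keep the plan of \cite{AH}: by
uniform distribution, choose $m$ so that the conjugates of $\beta^m$ on the unit
circle are the roots of a monic polynomial with inner coefficients in $(0,1)$.
The proof in \cite{AH}, the only earlier one known to us, estimates the
coefficients of the minimal polynomial, builds an infinite word from them by
adding shifted representations of zero, and identifies this word by Parry's
lexicographic criterion. It also needs an interlacing lemma, and it quotes
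Boyd's theorem for $d=4$. None of these steps occurs in our proof of
Theorem~\ref{main}. We follow the orbit of one instead of its digits, and this
orbit is simply the list of coefficients of one polynomial. The interlacing
lemma gives way to an identity valid in all degrees.

The value $c(d)=(3d)^{-d}$ is derived in \cite[Remark 6]{AH} from asymptotic
expansions of roots. A volume estimate, which is not needed for
Theorem~\ref{main}, gives a constant that is larger for every $d$ and decays
only exponentially.

\begin{thm}
\label{main2}
Theorem \ref{main} holds with $c(d)=9^{2-d}$.
\end{thm}

For $d=4$ and $d=6$ much more is known, namely $c(4)=1$ by \cite{Boyd4} and
$c(6)>1/2$ by a separate computer calculation \cite[Theorem 2]{AH}. We do not
reprove these two results.

\section{Preliminary}

The facts in this section are standard. Let $b>1$ and suppose that the orbit
$(T_b^k(1))_{k\ge0}$ avoids $0$. Then no $bT_b^k(1)$ is an integer, so each digit
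is continuous at $x=1$, and $d_b(1)=c_1c_2\dots$ with
$c_k=\lfloor bT_b^{k-1}(1)\rfloor$. Since also
$T_b^k(1)=\sum_{j\ge1}c_{k+j}b^{-j}$, such an orbit has the same preperiod and
period as $d_b(1)$.

Let $\beta$ be a Salem number of degree $d$. It has a conjugate $z$ with
$1/z=\bar z$, so its set of conjugates is stable under inversion. Hence $d=2n+2$
with $n\ge1$, and the conjugates are
$\beta^{\pm1},e^{\pm i\theta_1},\dots,e^{\pm i\theta_n}$. We regard
$\theta=(\theta_1,\dots,\theta_n)$ as a point of $\T^n=(\R/2\pi\Z)^n$, whose Haar
probability measure is denoted by $\mu$. For $\psi\in\T^n$ put
$$
G_{\psi}(x)=\prod_{j=1}^n(1-e^{i\psi_j}x)(1-e^{-i\psi_j}x)
=\sum_{k=0}^{2n}g_k(\psi)x^k .
$$
The functions $g_k$ are real and continuous, and $g_0=g_{2n}=1$. By the theorem
on symmetric polynomials,
\begin{equation}
\label{Int}
(1-\beta^mx)(1-\beta^{-m}x)\,G_{m\theta}(x)\in\Z[x]\qquad(m\ge1).
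\end{equation}

The numbers $2\pi,\theta_1,\dots,\theta_n$ are linearly independent over $\Q$
(cf.\ \cite{Salem}). Otherwise $\prod_j (e^{i\theta_j})^{a_j}=1$ with $a_j\in\Z$
and, say, $a_1\ne0$. A Galois automorphism taking $e^{\pm i\theta_1}$ to
$\beta^{\pm1}$ must take all other conjugates to the unit circle. Applying it and
taking absolute values, we get $\beta^{a_1}=1$, which is absurd. By Weyl's
theorem \cite[Chapter 1, \S6]{KN}, this independence implies that
$(m\theta)_{m\ge1}$ is uniformly distributed in $\T^n$. Thus every open set
$U\subset\T^n$ satisfies
\begin{equation}
\label{Weyl}
\liminf_{M\to\infty}\frac1M\,\mathrm{Card}\{1\le m\le M\mid m\theta\in U\}
\ge\mu(U).
\end{equation}

\section{The strategy}

We delete the first factor in (\ref{Int}) and read the orbit of one from what
remains. The link between the orbit and such a quotient goes back to Parry
\cite{Parry}. There, and in Solomyak \cite{Solomyak}, it serves to locate the
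conjugates of a Parry number. Here it is used in the opposite direction.

\begin{lem}
\label{Orbit}
Let $b>1$ and $N\ge1$, and let $G(x)=\sum_{k=0}^N g_kx^k$ satisfy $g_0=g_N=1$ and
$1/b<g_k\le1$ for all $k$. If $(1-bx)(1-x/b)G(x)\in\Z[x]$, then $d_b(1)$ is
$(1,p)$-periodic for a divisor $p$ of $N+1$.
\end{lem}

\begin{proof}
The coefficients of $(1-x/b)G(x)=\sum_{k=0}^{N+1}r_kx^k$ are
$$
r_0=1,\qquad r_k=g_k-\frac{g_{k-1}}b\in(0,1)\quad(1\le k\le N),\qquad
r_{N+1}=-\frac1b .
$$
The product with $1-bx$ lies in $\Z[x]$, so $br_{k-1}\equiv r_k\pmod 1$ for
$1\le k\le N+1$. Hence $T_b$ acts by
$$
1\mapsto r_1\mapsto r_2\mapsto\dots\mapsto r_N\mapsto 1-\frac1b\mapsto r_1,
$$
where the last step holds because $b(1-1/b)\equiv b\pmod 1$. This orbit avoids
$0$, enters a cycle after one step, and never returns to $1$.
\end{proof}

The hypotheses of both Lemma 3 and Lemma 4 of \cite{AH} imply those of
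Lemma~\ref{Orbit}. In particular, a coefficient $g_k=1$ calls for no extra
condition.

\section{Proof of Theorem \ref{main}}
\label{Proof1}

For $\eps\ge0$ consider the open set
$$
U_{\eps}=\{\psi\in\T^n\mid \eps<g_k(\psi)<1\text{ for }0<k<2n\},
$$
which depends only on $d$ and $\eps$. Let $\eps>0$. If $m\theta\in U_{\eps}$ and
$\beta^m\ge1/\eps$, then $d_{\beta^m}(1)$ is $(1,p)$-periodic by (\ref{Int}) and
Lemma~\ref{Orbit}. So by (\ref{Weyl}) the lower density in Theorem~\ref{main} is
at least $\mu(U_{\eps})$.

We take $c(d)=\mu(U_{1/3})$, which is positive as soon as $U_{1/3}$ is not empty.
Thus it is enough to see that
$$
H(x)=1+\tfrac12(x+x^2+\dots+x^{2n-1})+x^{2n}
$$
is of the form $G_{\psi}$. We have
$$
2(x-1)H(x)=x^{2n}(2x-1)+(x-2).
$$
Since $|2x-1|^2-|x-2|^2=3(|x|^2-1)$, the first summand has strictly larger
modulus than the second when $|x|>1$, and strictly smaller modulus when
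$|x|<1$.\footnote{This comparison is a classical device; see Lal\'{\i}n and Smyth
\cite{LS} for its general form.} So all roots of $H$ are on the unit circle. As
$H$ is real and $H(\pm1)>0$, they form $n$ conjugate pairs $e^{\pm i\psi_j}$, and
$H=G_{\psi}$.
\qed

\begin{rem}
As in \cite{AH}, the period obtained is exactly $d-1$. Indeed $p$ divides $d-1$,
and $T_b^{p+1}(1)=T_b(1)$ is a monic equation over $\Z$ of degree $p+1$ for
$b=\beta^m$. But $b$ has degree $d$, since no other conjugate of $\beta$ has
$m$-th power $b$.
\end{rem}

\section{Proof of Theorem \ref{main2}}

Letting $\eps\downarrow0$ in \S\ref{Proof1}, we may take $c(d)=\mu(U_0)$. The set
$U_0$ is invariant under permutations and sign changes of the coordinates, so
\begin{equation}
\label{Sym}
\mu(U_0)\ge\frac{n!}{\pi^n}\,\mathrm{vol}(W),\qquad
W=\{\psi\in U_0\mid 0<\psi_1<\dots<\psi_n<\pi\}.
\end{equation}
We estimate this volume through a Jacobian; compare DiPippo and Howe \cite{DH},
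who parametrize the polynomials $G_{\psi}$ by their roots to find the volume of
the whole family. Our coordinates are values at roots of unity. Put
$\zeta=e^{\pi i/n}$, $\eta_l=2\cos(\pi l/n)$ and $y_j=2\cos\psi_j$, and define
$F:W\to\R^n$ by
$$
F_l(\psi)=G_{\psi}(\zeta^l)=(-1)^l\prod_{j=1}^n(\eta_l-y_j)\qquad(1\le l\le n).
$$

\begin{lem}
\label{Cube}
The image $F(W)$ contains the cube $(1,2)^n$.
\end{lem}

\begin{proof}
Given $v\in(1,2)^n$, let $A$ be the monic real polynomial of degree $n$ with
$A(\eta_l)=(-1)^lv_l$ for $1\le l\le n$. Then
$G(x)=x^nA(x+1/x)=\sum_{k=0}^{2n}g_kx^k$ has $g_0=g_{2n}=1$ and
$G(\zeta^{\pm l})=v_l$. For $0<k<2n$, Fourier inversion on the $2n$-th roots of
unity gives
$$
2-g_k=\sum_{l=1}^{2n-1}\frac{1-\cos(\pi kl/n)}{2n}\,G(\zeta^l).
$$
The weights are nonnegative with sum $1$. So $2-g_k$ is a convex combination of
$v_1,\dots,v_n$, and $0<g_k<1$. In particular $A(\eta_0)=G(1)>0$. Now, as in
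\cite[Lemma 5]{AH}, $A$ alternates in sign at $\eta_0,\dots,\eta_n$ and therefore
has $n$ distinct roots in $(-2,2)$. Hence $G=G_{\psi}$ for some $\psi\in W$, and
$F(\psi)=v$.
\end{proof}

For $t\in\R^n$ write $\Delta(t)=\prod_{j<l}|t_j-t_l|$, and let
$\eta=(\eta_1,\dots,\eta_n)$. Cauchy's determinant formula, with denominators
cleared, states that
$$
\Big|\det\Big(\prod_{s\ne j}(\eta_l-y_s)\Big)_{1\le l,j\le n}\Big|
=\Delta(\eta)\Delta(y).
$$
For $k\ge1$, $2\cos k\phi$ is a monic polynomial of degree $k$ in $2\cos\phi$.
Row operations thus turn the Vandermonde matrix of any $t\in[-2,2]^n$ into a
matrix with the same determinant and entries in $[-2,2]$. Hadamard's inequality
gives $\Delta(t)\le(2\sqrt n)^n$, whence
$$
|\det DF(\psi)|=\Delta(\eta)\Delta(y)\prod_{j=1}^n2\sin\psi_j\le(8n)^n .
$$
By Lemma~\ref{Cube}, $1\le\int_W|\det DF|\le(8n)^n\,\mathrm{vol}(W)$. Together
with (\ref{Sym}), $n!\ge(n/e)^n$ and $8\pi e<81$, this yields
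$$
\mu(U_0)\ge\frac{n!}{(8\pi n)^n}\ge(8\pi e)^{-n}>9^{-2n}=9^{2-d},
$$
as required.
\qed

\begin{thebibliography}{99}

\bibitem{AH}
S.~Akiyama and H.~Hichri, \emph{Periodic expansion of one by Salem numbers},
Ergodic Theory Dynam. Systems, published online 2022; arXiv:2206.06675.
Statements are numbered as in the arXiv version.

\bibitem{Bertrand}
A.~Bertrand, \emph{D\'eveloppements en base de Pisot et r\'epartition modulo 1},
C. R. Acad. Sci. Paris S\'er. A \textbf{285} (1977), 419--421.

\bibitem{Boyd4}
D.~W. Boyd, \emph{Salem numbers of degree four have periodic expansions},
Th\'eorie des nombres (Qu\'ebec, 1987), de Gruyter, Berlin, 1989, 57--64.

\bibitem{Boyd6}
D.~W. Boyd, \emph{On the beta expansion for Salem numbers of degree 6},
Math. Comp. \textbf{65} (1996), 861--875.

\bibitem{DH}
S.~A. DiPippo and E.~W. Howe, \emph{Real polynomials with all roots on the unit
circle and abelian varieties over finite fields}, J. Number Theory \textbf{73}
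(1998), 426--450.

\bibitem{HH}
K.~G. Hare and H.~Hichri, \emph{The Parry order of Perron numbers}, preprint,
2026, arXiv:2603.19554.

\bibitem{KN}
L.~Kuipers and H.~Niederreiter, \emph{Uniform distribution of sequences}, Wiley,
New York, 1974.

\bibitem{LS}
M.~N. Lal\'{\i}n and C.~J. Smyth, \emph{Unimodularity of zeros of self-inversive
polynomials}, Acta Math. Hungar. \textbf{138} (2013), 85--101.

\bibitem{Parry}
W.~Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci.
Hungar. \textbf{11} (1960), 401--416.

\bibitem{Renyi}
A.~R\'enyi, \emph{Representations for real numbers and their ergodic properties},
Acta Math. Acad. Sci. Hungar. \textbf{8} (1957), 477--493.

\bibitem{Salem}
R.~Salem, \emph{Algebraic numbers and Fourier analysis}, Heath, Boston, 1963.

\bibitem{Schmidt}
K.~Schmidt, \emph{On periodic expansions of Pisot numbers and Salem numbers},
Bull. London Math. Soc. \textbf{12} (1980), 269--278.

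\bibitem{Solomyak}
B.~Solomyak, \emph{Conjugates of beta-numbers and the zero-free domain for a class
of analytic functions}, Proc. London Math. Soc. (3) \textbf{68} (1994), 477--498.

\end{thebibliography}

\end{document}
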